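\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\shc}{\operatorname{sc}}
\newcommand{\bsc}{\operatorname{bsc}}
\newcommand{\smc}{\operatorname{smc}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\KI}{K^2\tilde{\times}I}

\title{An algorithm for computing shadow complexity\\ and the graph filling test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that shadow complexity and stable map complexity are computable, for every link in every compact oriented 3-manifold with empty or toroidal boundary. The main ingredient is an algorithm deciding whether one 3-manifold can be built from another by attaching graph manifolds. The same analysis shows that both complexities are additive under gluing along incompressible tori, provided that the gluing map is sufficiently complicated.
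\end{abstract}

\maketitle

\section{Introduction}

A \emph{shadow} of a closed 3-manifold $M$ is a simple polyhedron onto which a 4-manifold bounded by $M$ collapses \cite{Tur94}. There is a similar notion when $M$ has toroidal boundary or contains a link $L$. The \emph{shadow complexity} $\shc(M,L)$ is the least number of vertices of a shadow. Costantino and Thurston proved that it vanishes exactly on graph manifolds, and that it lies between a linear and a quadratic function of the Gromov norm \cite{CT08}. The \emph{stable map complexity} $\smc(M,L)$ is the least weighted number of codimension two singular fibres of a stable map to the plane. Such counts were studied in \cite{Sae96, CT08, Gro09}. Ishikawa and Koda showed that $\smc(M,L)$ equals the least number $\bsc(M,L)$ of vertices of a branched shadow \cite[Theorem 2.2]{IK17}.

There are infinitely many shadows with a given number of vertices, so these invariants cannot be found by simply listing shadows. Ishikawa and Koda remark on the resulting difficulty of computing them. They characterise the hyperbolic links in $S^3$ of stable map complexity one, and they determine both invariants for closed manifolds having a branched special shadow with sufficiently long slopes \cite{IK17}. To our knowledge no general procedure was known. We give one.

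\begin{theorem}\label{thm:compute}
There is an algorithm that, given a compact connected oriented 3-manifold $M$ with empty or toroidal boundary and a, possibly empty, link $L\subset M$, outputs $\shc(M,L)$ and $\smc(M,L)$, together with a shadow and a branched shadow realising these values.
\end{theorem}

A \emph{graph manifold} is a 3-manifold that can be cut along disjoint tori into Seifert fibred pieces. It may be reducible, disconnected or empty. We call $M$ a \emph{graph filling} of $N$ if $N$ embeds in the interior of $M$ so that the closure of its complement is a graph manifold. Theorem \ref{thm:compute} will be deduced from the following test.

\begin{theorem}\label{thm:test}
There is an algorithm that, given compact oriented 3-manifolds $M$ and $N$ with empty or toroidal boundary, where $M$ is connected, decides whether $M$ is a graph filling of $N$.
\end{theorem}

The corresponding question for Dehn fillings was answered by Schmalian \cite{Sch25}, and our algorithm calls his as a subroutine. Our task is to reduce to finitely many Dehn filling questions, although the attached graph manifold may have arbitrarily many pieces and may join different boundary tori of $N$.

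The description of graph fillings behind Theorem \ref{thm:test} also gives lower bounds. Costantino and Thurston showed that shadow complexity is subadditive under gluing along tori, and asked whether it is additive when the tori are incompressible \cite[Section 3]{CT08}. We prove that it is, once the gluing is complicated in the following sense.

\begin{definition}\label{def:gap}
Let $T$ be an incompressible boundary torus of a connected irreducible 3-manifold other than $T^2\times I$, and let $S$ be the JSJ-piece containing $T$. If $S$ is hyperbolic, the \emph{preferred slopes} on $T$ are the shortest slopes on the corresponding cusp. Otherwise they are the fibre slopes of the Seifert fibrations of $S$. When two such tori are glued, the \emph{gap} of the gluing is the least distance in the Farey graph between a preferred slope of one side and a preferred slope of the other.
\end{definition}

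\begin{theorem}\label{thm:additive}
For every $n$ there is a constant $D(n)$ with the following property. Let $M_1,M_2$ be connected irreducible 3-manifolds with toroidal boundary, neither of which is $T^2\times I$, such that $\shc(M_1)+\shc(M_2)\leq n$. If $M$ is obtained by gluing an incompressible boundary torus of $M_1$ to one of $M_2$ with gap greater than $D(n)$, then
$$\shc(M)=\shc(M_1)+\shc(M_2).$$
The same statement holds with $\smc$ in place of $\shc$.
\end{theorem}

We do not settle the question for small gaps, and we give no bound on the running time of our algorithms.

On the way we need the following elementary fact. It answers a question raised in \cite[Section 1.1]{IK17}, namely whether $\bsc$ is unchanged when only true vertices are counted. The unbranched version is \cite[Remark 3.19]{CT08}.

\begin{proposition}\label{prop:bv}
If $(M,L)$ has a branched shadow with $n$ true vertices, then it has a branched shadow with $n$ true vertices and no boundary vertices. The same holds for shadows without a branching.
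\end{proposition}

\subsection{Conventions}
\begin{itemize}
\item[-] A \emph{manifold} is a compact oriented 3-manifold whose boundary is a, possibly empty, union of tori. It may be disconnected or empty, and it is \emph{irreducible} if every component is.
\item[-] Homeomorphisms and embeddings preserve orientation, and gluings are compatible with orientations.
\item[-] A Dehn filling may fill any set of boundary tori, including the empty set.
\item[-] \emph{Hyperbolic} means that the interior has a complete hyperbolic metric of finite volume.
\item[-] $Y|T$ is $Y$ cut along $T$, and $\KI$ is the orientable $I$-bundle over the Klein bottle.
\item[-] Manifolds are given to algorithms as triangulations, and links as subcomplexes.
\end{itemize}

\section{Preparatory Results}

We use the Dehn parental test in the following form. Neither manifold is assumed to be irreducible.

\begin{theorem}[{\cite[Theorem 1.5]{Sch25}}]\label{thm:parent}
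Given two manifolds $N$ and $Y$, one can decide algorithmically whether $Y$ is orientation-preservingly homeomorphic to a Dehn filling of $N$.
\end{theorem}

\subsection{Prime Decompositions}
For a manifold $A$, let $A^\circ$ be the disjoint union of the irreducible prime summands, other than $S^3$, of all components of $A$. Let $s(A)$ be the total number of $S^2\times S^1$ summands. Both are well defined, and together they determine $A$ when $A$ is connected \cite[Chapter 3]{Hem76}. We identify $\partial A^\circ$ with $\partial A$.

A \emph{tubing} removes two open balls from a manifold and identifies the two new boundary spheres. Its inverse is \emph{surgery along a sphere}.

\begin{lemma}\label{lem:tubing}
Let $A$ be obtained from $B$ by finitely many tubings. Let $\Gamma$ be the graph with a vertex for each component of $B$ and an edge for each tubing. Then $A^\circ\cong B^\circ$ and $s(A)=s(B)+b_1(\Gamma)$.
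\end{lemma}

\begin{proof}
The tubings in a maximal forest of $\Gamma$ are connected sums. Each of the other $b_1(\Gamma)$ tubings adds a summand $S^2\times S^1$.
\end{proof}

In particular, surgery along a sphere preserves $A^\circ$ and does not increase $s(A)$.

\subsection{The JSJ-Decomposition}
We collect some standard facts, stated with the help of geometrisation. For (1)--(3) see \cite[Sections 1.2 and 2.1]{Hat} and \cite[Chapter VI]{Jac80}. For (4) see \cite{Som81}. For (5) see \cite{JT95, Mat07} and the account in \cite[Section 3]{Sch25}.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{enumerate}
\item If a system of disjoint incompressible tori cuts an irreducible manifold into hyperbolic and Seifert fibred pieces, then some subsystem is isotopic to the system of JSJ-tori.
\item Fix a fibration of a connected irreducible Seifert fibred space. Every system of disjoint incompressible tori is isotopic to a vertical or a horizontal one, and to a vertical one if the space has boundary. A closed Seifert fibred space contains a horizontal torus exactly when its Euler number and the Euler characteristic of its base orbifold both vanish.
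\item A connected Seifert fibred space with boundary, other than $D^2\times S^1$, $T^2\times I$ and $\KI$, has a unique fibration up to isotopy. The space $\KI$ has two, whose fibres on the boundary meet once.
\item A manifold $A$ is a graph manifold if and only if no JSJ-piece of $A^\circ$ is hyperbolic, if and only if its Gromov norm vanishes. The Gromov norm is additive under gluing along incompressible tori.
\item There are algorithms that compute prime decompositions and JSJ-decompositions, decide which JSJ-pieces are hyperbolic, construct a Seifert fibration of each of the others, and decide whether a given torus is incompressible.
\end{enumerate}
\end{theorem}

We record three consequences. First, any system $\mathcal T$ of disjoint incompressible tori in an irreducible manifold can be isotoped off the JSJ-tori. To see this, apply (1) to $\mathcal T$ together with the JSJ-tori of its complement. Second, being a graph manifold is decidable, and is preserved by tubings, by surgery along spheres, by gluing along tori and by cutting along incompressible tori. Third, the preferred slopes on a torus form a non-empty set of diameter at most one in the Farey graph. This follows from (3) and the fact that two independent shortest vectors of a planar lattice form a basis.

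\subsection{Shadows}
We follow \cite[Section 1.1]{IK17}. A \emph{simple polyhedron} $P$ is a compact polyhedron in which the link of every point is a circle, a theta graph, the complete graph $K_4$, an arc or a tripod. Points with link $K_4$ are \emph{true vertices} and points with link a tripod are \emph{boundary vertices}. The \emph{singular set} $S(P)$ consists of these and the points with link a theta graph. The \emph{boundary} $\partial P$ consists of the points with link an arc or a tripod, and the \emph{regions} are the components of $P-S(P)$. A \emph{branching} is an orientation of the regions such that the three sheets along a singular edge never all induce the same orientation on it.

\begin{definition}
Let $P$ be properly and locally flatly embedded in a compact oriented 4-manifold $W$ that collapses onto $P$. Colour each component of $\partial P$ as \emph{external}, \emph{internal} or \emph{false}. Then $P$ is a \emph{shadow} of $(M,L)$ if $M$ is the exterior in $\partial W$ of the external boundary and $L$ is the internal boundary. The least number of true and boundary vertices in a shadow of $(M,L)$ is $\shc(M,L)$. The same minimum over branched shadows is $\bsc(M,L)$. We omit $L$ when it is empty.
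\end{definition}

Since $\partial M$ is toroidal and $L$ is a link, boundary vertices occur only in the false boundary. Each boundary torus of $M$ surrounds an external circle, and so carries a \emph{meridian}.

\begin{theorem}\label{thm:shadows}\leavevmode
\begin{enumerate}
\item Every pair $(M,L)$ has a branched shadow, and $\smc(M,L)=\bsc(M,L)$ \cite[Section 1.1, Theorem 2.2]{IK17}.
\item A manifold with a shadow that has no vertices is a graph manifold \cite[Proposition 3.31]{CT08}.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $X$ be a connected simple polyhedron with $n\geq 1$ true vertices and no boundary vertices, which is a regular neighbourhood of $S(X)$. It has a unique orientable 4-dimensional thickening \cite{Tur94}. Orient the thickening in either way and colour all of $\partial X$ external. Then $X$ is a shadow of a connected manifold with non-empty boundary, which we call a \emph{block of size $n$}. The block is \emph{branched} if $X$ admits a branching.
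\end{definition}

These are the hyperbolic manifolds of \cite[Proposition 3.33]{CT08}. Each $X$ is assembled from $n$ copies of the cone on $K_4$ by identifying its $4n$ tripod ends in pairs. The thickening is assembled in the same way from $n$ four-balls and $2n$ one-handles. Hence there are finitely many blocks of each size, and an algorithm can list them and mark the branched ones.

\section{Computing Shadow Complexity}

Here we prove Proposition \ref{prop:bv} and deduce Theorem \ref{thm:compute} from Theorem \ref{thm:test}.

\begin{proof}[Proof of Proposition \ref{prop:bv}]
Let $P\subset W$ be a branched shadow with $V>0$ boundary vertices. We remove two of them without changing the true vertices.

Give each singular edge the orientation induced by two of its three sheets, and call these two the \emph{majority} sheets. At each boundary vertex, two half-edges of $\partial P$ lie in majority sheets and one does not. So there are $2V$ half-edges of the first kind and only $V$ of the second, and some edge $\gamma$ of $\partial P$ lies in a majority sheet at both ends.

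The region containing $\gamma$ orients it, say from $v$ to $w$. The oriented boundary of this region arrives at $v$ along a singular edge, follows $\gamma$, and leaves $w$ along a singular edge. As the sheets are majority sheets, the singular edge at $v$ points towards $v$ and the singular edge at $w$ points away from $w$. In particular $v\neq w$.

Let $\tau\subset B^3$ be a standard tripod. Attach a one-handle $B^3\times I$ to $W$ along small balls around $v$ and $w$, and extend $P$ by $\tau\times I$. Do this so that the two ends of $\gamma$ are joined to each other, and the two minority sheets are joined to each other. The pair $(B^3,\tau)$ has a reflection fixing $\tau$, so the 4-manifold can be kept oriented. The branching extends, with the new singular arc directed from $v$ to $w$.

The edge $\gamma$ has now closed up to a circle component of the boundary, running once over the one-handle. Attach a two-handle along this circle and add its core to the polyhedron. The orientation of the adjacent region extends over the core. The two handles cancel, and they are attached within a neighbourhood of the arc $\gamma$, away from the external and internal boundary. Colouring the rest of the altered boundary false, we obtain a branched shadow of $(M,L)$ with $V-2$ boundary vertices.

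In the unbranched case use any edge $\gamma$ of $\partial P$ with distinct endpoints. Every trivalent graph has one.
\end{proof}

The next lemma is the subadditivity under torus sums of \cite{CT08} and \cite[Corollary 2.8]{IK17}. We include the construction because we need it when both tori lie in the same component.

\begin{lemma}\label{lem:sum}
Let $P$ be a shadow of $(M,L)$, and let $M'$ be obtained from $M$ by gluing two boundary tori together. Then $(M',L)$ has a shadow with the same vertices as $P$, which is branched if $P$ is.
\end{lemma}

\begin{proof}
A gluing that matches meridians extends over the solid tori around the two external circles, taking core to core. Gluing the 4-manifold along these solid tori produces a shadow in which the two circles are identified. No vertex is created. We reduce to this case.

Let $\tau\subset B^3$ be a tripod. Attach a two-handle to $B^3\times S^1$ along one boundary circle of $\tau\times S^1$, with framing differing by one from the product framing. Let $Q$ be the union of $\tau\times S^1$ and the core disc, with its two boundary circles external. Then $Q$ has no vertices. It is a shadow of a Dehn filling of $F\times S^1$, where $F$ is a pair of pants. If $m_1,m_2,m_3$ are the boundary curves of $F$ and $h$ is the circle factor, the filling slope is $h\pm m_3$. This slope meets $h$ once, so the result is $T^2\times I$. The relations $m_1+m_2+m_3=0$ and $h\pm m_3=0$ show that the meridians $m_1,m_2$ form a basis of its first homology.

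On the glued torus in $M'$, choose slopes $r_0,\ldots,r_k$ with $k\geq 1$, such that $r_0$ and $r_k$ are the two meridians and consecutive slopes meet once. This is possible as the Farey graph is connected. Replace the torus by $k$ copies of $T^2\times I$, and give the $j$-th copy the shadow $Q$ with meridians $r_{j-1}$ and $r_j$. Now every gluing matches meridians.

Suppose that $P$ is branched. Each copy of $Q$ has two annular regions and a disc region. The first and last annuli inherit orientations from $P$. The other annuli are glued in pairs, and we orient each pair arbitrarily. Finally, orient each disc so that it disagrees with an adjacent annulus along the singular circle. This is a branching.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $E$ be the exterior of $L$ in a connected manifold $M$. Then $\shc(M,L)$ is the least total size of a, possibly empty, disjoint union $N$ of blocks such that $E$ is a graph filling of $N$. The same holds for $\bsc(M,L)$ and branched blocks.
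\end{proposition}

\begin{proof}
Let $P\subset W$ be a shadow of $(M,L)$ with the fewest vertices. By Proposition \ref{prop:bv} it has no boundary vertices. Recolouring the internal boundary as external makes $P$ a shadow of $E$. Let $X_1,\ldots,X_r$ be disjoint regular neighbourhoods of the components of $S(P)$ that contain vertices, and let $P_0$ be the closure of their complement. Then $W$ is the union of thickenings of the $X_i$ and of $P_0$, along solid tori transverse to the regions. So $E$ is the union along tori of the blocks defined by the $X_i$ and a manifold with shadow $P_0$. The latter is a graph manifold by Theorem \ref{thm:shadows}(2). If $P$ is branched, then so is each $X_i$.

Conversely, suppose that $E$ is a graph filling of a union of blocks. Every graph manifold is a union along tori of copies of $D^2\times S^1$ and $F\times S^1$. These have the disc and the pair of pants as branched shadows. A solid torus containing its core has an annulus as a branched shadow. Hence $(M,L)$ is obtained by gluing the blocks to pieces that have branched shadows without vertices, and Lemma \ref{lem:sum} applies.
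\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compute} assuming Theorem \ref{thm:test}]
Triangulate the exterior $E$ of $L$. For $n=0,1,2,\ldots$ in turn, list the finitely many disjoint unions $N$ of blocks of total size $n$, and use Theorem \ref{thm:test} to decide whether $E$ is a graph filling of any of them. By Proposition \ref{prop:blocks} the first success occurs at $n=\shc(M,L)$. The same search over branched blocks stops at $\bsc(M,L)$, which is finite and equal to $\smc(M,L)$ by Theorem \ref{thm:shadows}(1).

Shadows and branched shadows with $n$ vertices can be enumerated, since the thickening is determined by finitely many half-integers, the gleams \cite{Tur94}. For each of them search, in parallel, for a PL homeomorphism from the pair that it describes to $(M,L)$. When $n$ is the value found above, this search ends.
\end{proof}

\section{Recognising Graph Fillings}

We now prove Theorem \ref{thm:test}.

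\subsection{Proof Sketch}
Suppose that $M=N\cup G$ with $G$ a graph manifold. If both pieces are irreducible and $\partial N$ is incompressible in $M$, then the JSJ-decomposition of $M$ leaves only finitely many possibilities for $N$. If a torus of $\partial N$ compresses on either side, then that side has a solid torus summand. We will see that this torus can then be traded for a Dehn filling of $N$. After finitely many trades, every irreducible summand of the filled manifold $N'$ sits in an irreducible summand of $M$ with incompressible boundary. This leaves finitely many candidates for $N'$, and each can be tested by Theorem \ref{thm:parent}.

One must also remember which summands belong to the same component of $N'$. For example, let $N'=Z_1\#Z_2$, where each $Z_i$ has one boundary torus. Gluing these tori gives $(Z_1\cup Z_2)\#(S^2\times S^1)$ rather than $Z_1\cup Z_2$. Thus a reducible component may use up $S^2\times S^1$ summands of $M$. We count these with a graph.

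\subsection{Formalism for Recognising Graph Fillings}

\begin{definition}
A \emph{core} of an irreducible manifold $A$ is a, possibly empty, 3-dimensional submanifold $Z$ of the interior of $A$, such that $\partial Z$ is incompressible in $A$ and the closure of $A-Z$ is a graph manifold.
\end{definition}

Every component of a core of $M^\circ$ is irreducible and is not $S^3$.

\begin{definition}
Let $\psi$ be a homeomorphism from $(N')^\circ$ to a core of $M^\circ$. The bipartite graph $\Gamma_\psi$ has a vertex for each component of $N'$ and a vertex for each component of $M^\circ$. It has an edge for each component $C$ of $(N')^\circ$, which joins the component of $N'$ having $C$ as a summand to the component of $M^\circ$ containing $\psi(C)$.
\end{definition}

\begin{proposition}\label{prop:normal}
Let $M$ be a connected manifold, and let $N$ be a non-empty manifold without closed components. Then $M$ is a graph filling of $N$ if and only if there are a Dehn filling $N'$ of $N$ and a homeomorphism $\psi$ from $(N')^\circ$ to a core of $M^\circ$ such that
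$$s(N')+b_1(\Gamma_\psi)\leq s(M).$$
\end{proposition}

\begin{lemma}\label{lem:list}
There is an algorithm that, given a connected irreducible manifold $A$ and an integer $b$, outputs a finite list of manifolds whose homeomorphism types are exactly those of the cores of $A$ with at most $b$ boundary tori.
\end{lemma}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:test} assuming Proposition \ref{prop:normal} and Lemma \ref{lem:list}]
If $N$ is empty, we need only decide whether $M$ is a graph manifold. If $N$ has a closed component, then $M$ is a graph filling of $N$ exactly when $N$ is closed, connected and homeomorphic to $M$. Theorem \ref{thm:parent} decides this. So assume that neither case holds. Let $N_1,\ldots,N_k$ be the components of $N$, and let $b$ be the number of boundary tori of $N$.

Compute $s(M)$ and the components $A_1,\ldots,A_r$ of $M^\circ$. Run through the finitely many choices of:
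\begin{itemize}
\item[-] a manifold $Z_j$ from the list that Lemma \ref{lem:list} gives for $A_j$ and $b$, for each $j$;
\item[-] a function $f$ from the set of components of $Z_1\sqcup\ldots\sqcup Z_r$ to $\{1,\ldots,k\}$;
\item[-] integers $s_1,\ldots,s_k\geq 0$ with $s_1+\ldots+s_k+b_1(\Gamma)\leq s(M)$. Here $\Gamma$ has vertices $N_i$ and $A_j$, and has an edge from $N_{f(C)}$ to $A_j$ for each component $C$ of $Z_j$.
\end{itemize}
For each choice, let $Y_i$ be the connected sum of the manifolds in $f^{-1}(i)$ and $s_i$ copies of $S^2\times S^1$, where the empty sum is $S^3$. Use Theorem \ref{thm:parent} to decide whether $Y_i$ is a Dehn filling of $N_i$ for every $i$. Answer yes if this holds for some choice.

A successful choice gives data as in Proposition \ref{prop:normal}, with $N'=Y_1\sqcup\ldots\sqcup Y_k$ and $\Gamma_\psi=\Gamma$. Conversely, any such data arise from one of the choices, because a Dehn filling of $N$ has at most $b$ boundary tori. So the answer is correct.
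\end{proof}

\subsection{Proof of Proposition \ref{prop:normal}}

\begin{proof}
We begin with a count that is used in both directions. Let $\psi$ be a homeomorphism from $(N')^\circ$ to a core $Z$ of $M^\circ$. Let $A_\psi$ be obtained by gluing $N'$ to the closure of $M^\circ-Z$ using $\psi$. Each component of $N'$ is built from the connected sum of its $S^2\times S^1$ summands, by one tubing to each of its summands in $(N')^\circ$. Hence $A_\psi$ is obtained from the disjoint union of $M^\circ$ and these connected sums by tubings, and the graph of these tubings is $\Gamma_\psi$. Lemma \ref{lem:tubing} gives
\begin{equation}\label{eq:count}
A_\psi^\circ\cong M^\circ,\qquad s(A_\psi)=s(N')+b_1(\Gamma_\psi).
\end{equation}

Suppose that $N'$ and $\psi$ satisfy the inequality. By \eqref{eq:count}, $M$ is the connected sum of the components of $A_\psi$ and some further copies of $S^2\times S^1$. The manifold $N$ lies in the interior of $A_\psi$. Its complement $G$ consists of the filling solid tori and the closure of $M^\circ-Z$, so $G$ is a graph manifold. As $N$ has no closed component, $G$ meets every component of $A_\psi$. We may therefore form all the connected sums away from $N$. The complement of $N$ in $M$ is then obtained from $G$ and copies of $S^2\times S^1$ by tubings, so it is a graph manifold.

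Conversely, suppose that $M$ is a graph filling of $N$. Call a manifold $A=N'\cup G$, with this decomposition, \emph{admissible} if:
\begin{itemize}
\item[-] $N'$ is a Dehn filling of $N$, and $G$ is a graph manifold;
\item[-] every boundary torus of $N'$ is glued to a boundary torus of $G$;
\item[-] $A^\circ\cong M^\circ$ and $s(A)\leq s(M)$.
\end{itemize}
We allow $A$ to be disconnected. The last condition is preserved by surgery along spheres. The manifold $M$ itself is admissible, so we may choose an admissible $A=N'\cup G$ in which $N'$ has the fewest boundary tori.

\medskip
{\bf Claim.} Every torus $T$ of $\partial N'$ is incompressible in both $N'$ and $G$.

Proof of Claim: Suppose that $D$ is a compressing disc on one side. A regular neighbourhood of $T\cup D$ on that side is a punctured solid torus. Surgery along its boundary sphere splits off from that side a solid torus $V$ with $\partial V=T$. It turns $A$ into a manifold $A'$ that still satisfies the last condition.

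If $D\subset G$, the surgery turns $G$ into $V\sqcup G_0$, where $G_0$ is a graph manifold. Then $A'=(N'\cup V)\cup G_0$ is admissible.

If $D\subset N'$, the surgery turns $N'$ into $V\sqcup N_0$, and $N'$ is a connected sum of $N_0$ with $V$. Filling $V$ along a longitude gives $S^3$. So filling $N'$ along this slope gives $N_0$, which is therefore a Dehn filling of $N$. As $G\cup V$ is a graph manifold, $A'=N_0\cup(G\cup V)$ is admissible.

In both cases the Dehn filling of $N$ has lost a boundary torus. This contradiction proves the claim.

\medskip
Now $A$ is obtained by tubings from the disjoint union of $N'\cup G^\circ$ and some connected sums of copies of $S^2\times S^1$. By Lemma \ref{lem:tubing}, $N'\cup G^\circ$ is also admissible. Consider
$$H=(N')^\circ\cup G^\circ.$$
Both pieces are irreducible, and by the claim the gluing tori are incompressible in both. Hence $H$ is irreducible and $\partial N'$ is incompressible in $H$. Each component of $H$ either contains an incompressible torus or is a component of one of the pieces, so none is $S^3$. Thus $H=H^\circ$. Lemma \ref{lem:tubing} now gives $H\cong(N'\cup G^\circ)^\circ\cong M^\circ$.

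This homeomorphism restricts to a homeomorphism $\psi$ from $(N')^\circ$ to a core of $M^\circ$, and $A_\psi\cong N'\cup G^\circ$. By \eqref{eq:count} and admissibility, $s(N')+b_1(\Gamma_\psi)\leq s(M)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:list}}

\begin{proof}
Compute the JSJ-decomposition of $A$ and fix a fibration of each Seifert fibred piece. Let $Z$ be a core with at most $b$ boundary tori, and isotope $\partial Z$ off the JSJ-tori. In a hyperbolic piece each torus of $\partial Z$ is boundary parallel. By Theorem \ref{thm:facts}(2), after a further isotopy one of the following cases holds.

\medskip
{\bf Case 1.} $\partial Z$ is vertical in every Seifert fibred piece $S$.

Remove from $S$ open fibred neighbourhoods of the exceptional fibres and of one regular fibre, disjoint from $\partial Z$. What remains is a circle bundle $S^*$ over a compact surface $B$ with boundary. The tori $\partial Z\cap S$ lie over a system of at most $b$ disjoint two-sided simple closed curves in $B$.

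Up to homeomorphisms of $B$ fixing $\partial B$ pointwise there are finitely many such systems, and they can be listed. Indeed, cutting along a system leaves at most $b+1$ connected surfaces with total Euler characteristic $\chi(B)$. So there are finitely many ways to choose these surfaces, to glue them, and to label and orient the remaining boundary circles. The classification of surfaces decides which of the results are homeomorphic to $B$ respecting labels and orientations. For each of these we transport the curves to $B$ by one such homeomorphism.

Every homeomorphism $h$ of $B$ fixing $\partial B$ pointwise is induced by a homeomorphism of $A$ supported in $S^*$. To see this, let $\tilde B$ be the orientation double cover. Then $S^*$ is the quotient of $\tilde B\times S^1$ by the product of the deck transformation and a reflection. The orientation-preserving lift $\tilde h$ commutes with the deck transformation and fixes $\partial\tilde B$ pointwise. So $\tilde h\times\mathrm{id}$ descends to $S^*$ and extends by the identity.

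Thus we can construct a finite list of systems of at most $b$ tori, which contains $\partial Z$ up to homeomorphism of $A$. Each system consists of boundary parallel tori in the hyperbolic pieces and of preimages of listed curve systems in the other pieces. Discard the systems that contain a compressible torus. For each remaining system, consider the finitely many submanifolds of the interior of $A$ that have this system as boundary. Output those whose complement is a graph manifold. Every manifold output is a core, and every core in Case 1 is output up to homeomorphism.

\medskip
{\bf Case 2.} $A$ is closed and Seifert fibred, and $\partial Z$ is non-empty and horizontal.

By Theorem \ref{thm:facts}(2), we can read off from the Seifert invariants whether $A$ contains a horizontal torus. Suppose that it does. A horizontal system of tori cuts $A$ into $I$-bundles, each of which is $T^2\times I$ or $\KI$. If the base of $A$ is orientable, then the fibres can be coherently oriented and all the pieces are products. Otherwise the pieces form a chain with one copy of $\KI$ at each end.

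Hence $Z$ is a disjoint union of $i$ copies of $T^2\times I$ and $j$ copies of $\KI$, where $2i+j\leq b$, and where $j=0$ if the base is orientable and $j\leq2$ otherwise. Both $I$-bundles admit orientation-reversing self-homeomorphisms, so $i$ and $j$ determine $Z$. Conversely, parallel copies of one horizontal torus realise every such union as a core. We add these finitely many manifolds to the output.
\end{proof}

\section{Additivity under Torus Sums}

In this section we prove Theorem \ref{thm:additive}. By Proposition \ref{prop:normal}, we need to show that a torus of large gap cannot lie inside a Dehn filling of a small block. We first compare preferred slopes in a manifold and in a submanifold.

\begin{lemma}\label{lem:enclose}
Let $Y$ be a connected irreducible manifold other than $T^2\times I$, with an incompressible boundary torus $T$. Let $Q\subset Y$ be a connected hyperbolic or Seifert fibred submanifold other than $T^2\times I$, such that $T\subset\partial Q$ and $\partial Q$ is incompressible in $Y$. Then every preferred slope of $Y$ on $T$ is a preferred slope of $Q$.
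\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:facts}(1) to the frontier of $Q$ together with the JSJ-tori of its complement. This shows that $Q$ lies in the JSJ-piece $S$ containing $T$. If $S$ is hyperbolic, then the frontier of $Q$ is boundary parallel in $S$, so $Q$ is $S$ with some collars removed. If $S$ is Seifert fibred, then the frontier of $Q$ can be made vertical in any given fibration of $S$, and that fibration restricts to $Q$.
\end{proof}

Now let $Y$ be a connected irreducible manifold that is not a graph manifold. Let $T\subset Y$ be an \emph{essential} torus, meaning one that is incompressible and not boundary parallel. Since $Y$ is not a torus bundle, no component of $Y|T$ is $T^2\times I$. So the gluing that recovers $Y$ from $Y|T$ has a gap, which we denote by $\gap_Y(T)$.

\begin{lemma}\label{lem:isjsj}
If $\gap_Y(T)>2$, then $T$ is isotopic to a JSJ-torus of $Y$.
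\end{lemma}

\begin{proof}
Otherwise $T$ can be isotoped to an essential torus in a JSJ-piece $S$, which must be Seifert fibred. As $Y$ is not a graph manifold, $S$ has boundary, so $T$ may be taken vertical. No component of $S|T$ is $T^2\times I$, and the fibre slope on $T$ is a preferred slope of $S|T$ on both sides. By Lemma \ref{lem:enclose}, the preferred slopes of $Y|T$ on either side are within distance one of this slope. So $\gap_Y(T)\leq2$.
\end{proof}

The proof of the next lemma follows the analysis in \cite{Sch25} of the JSJ-pieces that become solid tori or thickened tori under Dehn filling.

\begin{lemma}\label{lem:bounded}
For every connected manifold $N$ there is a constant $D_N$ such that $\gap_Y(T)\leq D_N$ whenever $Y$ is an irreducible Dehn filling of $N$ that is not a graph manifold and $T\subset Y$ is an essential torus.
\end{lemma}

\begin{proof}
Call $N$ \emph{bad} if there is no such constant. An irreducible Dehn filling of $N$ other than $S^3$ is a Dehn filling of a component of $N^\circ$. So a bad manifold has a bad irreducible summand, which has no more boundary tori. Suppose that bad manifolds exist. Choose a bad irreducible $N$ with the fewest boundary tori and, subject to this, the fewest JSJ-tori. Note that $N$ is not a graph manifold.

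Take Dehn fillings $Y_k$ of $N$ and tori $T_k\subset Y_k$, as in the statement, whose gaps tend to infinity. We may assume that the same boundary tori are filled for all $k$. No slope is used for infinitely many $k$, since filling $N$ along that slope would give a bad manifold with fewer boundary tori.

Fix a fibration of each Seifert fibred JSJ-piece of $N$. For large $k$ no filling slope is a fibre, so these fibrations extend over the filling solid tori. By the hyperbolic Dehn surgery theorem \cite[Theorem 5.8.2]{Thu79}, for large $k$ each hyperbolic piece remains hyperbolic, and the shapes of its unfilled cusps converge. Thus each JSJ-piece $P$ of $N$ becomes a hyperbolic or Seifert fibred manifold $P_k$.

Suppose that $P_k$ is a solid torus for infinitely many $k$. Then $P$ is Seifert fibred, so $P\neq N$. Hence $P$ is attached to the rest of $N$ along a single JSJ-torus, and its other boundary tori, of which there is at least one, are all filled. The closure of $N-P$ is connected and irreducible. It has no more boundary tori than $N$ and has fewer JSJ-tori. Infinitely many $Y_k$ are Dehn fillings of it, so it is bad. This contradicts the choice of $N$.

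So for large $k$ no $P_k$ is a solid torus, and the system $\mathcal T$ of JSJ-tori of $N$ remains incompressible in $Y_k$. By Theorem \ref{thm:facts}(1) and Lemma \ref{lem:isjsj}, we may assume that $T_k\in\mathcal T$.

Give each boundary torus of each piece $P$ a \emph{reference slope}. Use the fibre slope if $P$ is Seifert fibred, and any slope otherwise. There is a constant $C$, independent of $k$, such that:
\begin{itemize}
\item[-] the two reference slopes on any torus of $\mathcal T$ are within distance $C$;
\item[-] if $P_k$ is not $T^2\times I$, then its preferred slopes are within distance $C$ of its reference slopes.
\end{itemize}
For a hyperbolic piece the second point holds because the cusp shapes converge, so that only finitely many slopes are ever shortest. If $P_k$ is $T^2\times I$, then its two reference slopes are fibres, and so they agree through the product structure.

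Starting at $T_k$, move in each direction through the pieces $P_k$ that are $T^2\times I$. Since $T_k$ is not boundary parallel and $Y_k$ is not a torus bundle, in each direction we reach a piece that is not a product. By Lemma \ref{lem:enclose}, the preferred slopes of $Y_k|T_k$ are among the preferred slopes of these two pieces, carried through the products. At most $|\mathcal T|$ tori lie between the two pieces. Therefore $\gap_{Y_k}(T_k)\leq(|\mathcal T|+2)C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
Choose $D(n)\geq2$ so that $D(n)\geq D_B+2$ for each of the finitely many blocks $B$ of size at most $n$. The manifold $M$ is irreducible, and the gluing torus $T$ is essential in it. Lemma \ref{lem:sum} gives $\shc(M)\leq\shc(M_1)+\shc(M_2)\leq n$, so we need only prove the opposite inequality. If $M$ is a graph manifold, then so are $M_1$ and $M_2$, and all three complexities vanish. Assume that it is not.

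By Proposition \ref{prop:blocks}, $M$ is a graph filling of a union $N$ of blocks of total size $\shc(M)$. Let $N'$ and $\psi$ be given by Proposition \ref{prop:normal}, and let $Z\subset M$ be the image of $\psi$. As $M^\circ=M$ and $s(M)=0$, we have $s(N')=0$ and $\Gamma_\psi$ is a forest. Every edge of $\Gamma_\psi$ ends at the vertex $M$. Hence each component of $N'$ is either $S^3$ or a component of $Z$. No component of $N'$ is a graph manifold, since otherwise $M$ would be a graph filling of the remaining blocks, contradicting Proposition \ref{prop:blocks}. So the components of $Z$ are Dehn fillings of the blocks of $N$, one for each block, and none is a graph manifold.

By Lemma \ref{lem:isjsj}, $T$ is a JSJ-torus of $M$, so we may isotope $\partial Z$ off $T$. Suppose that $T$ is an essential torus in a component $Y$ of $Z$, where $Y$ is a Dehn filling of the block $B$. Apply Lemma \ref{lem:enclose} to the JSJ-pieces of $Y|T$ adjacent to $T$, regarded as submanifolds of $M_1$ and $M_2$. It shows that the preferred slopes of $M_1$ and $M_2$ on $T$ are among those of $Y|T$ on the corresponding side. Each of these sets has diameter at most one. By Lemma \ref{lem:bounded},
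$$\gap_M(T)\leq\gap_Y(T)+2\leq D_B+2\leq D(n),$$
contrary to hypothesis.

Thus $T$ either lies outside $Z$ or is boundary parallel in $Z$, and after an isotopy it is disjoint from $Z$. Cutting the complement of $Z$ along $T$ leaves a graph manifold. So each $M_i$ is a graph filling of the components of $Z$ that it contains, and hence of the corresponding blocks. Proposition \ref{prop:blocks} now gives $\shc(M_1)+\shc(M_2)\leq\shc(M)$.

The same argument with branched blocks proves the statement for $\bsc$, and hence for $\smc$.
\end{proof}

\begin{thebibliography}{Hem76}

\bibitem[CT08]{CT08} F. Costantino and D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. 1 (2008), 703--745.

\bibitem[Gro09]{Gro09} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 1: Homology versus volume in the spaces of cycles}, Geom. Funct. Anal. 19 (2009), 743--841.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}.

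\bibitem[Hem76]{Hem76} J. Hempel, \emph{3-manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem[IK17]{IK17} M. Ishikawa and Y. Koda, \emph{Stable maps and branched shadows of 3-manifolds}, Math. Ann. 367 (2017), 1819--1863. Our references are to arXiv:1403.0596.

\bibitem[Jac80]{Jac80} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, American Mathematical Society, 1980.

\bibitem[JT95]{JT95} W. Jaco and J. L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. 39 (1995), 358--406.

\bibitem[Mat07]{Mat07} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem[Sae96]{Sae96} O. Saeki, \emph{Simple stable maps of 3-manifolds into surfaces}, Topology 35 (1996), 671--698.

\bibitem[Sch25]{Sch25} M. Schmalian, \emph{An algorithm for finding minimal volume hyperbolic links and the Dehn parental test}, arXiv:2503.05671 (2025).

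\bibitem[Som81]{Som81} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981), 445--454.

\bibitem[Thu79]{Thu79} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Tur94]{Tur94} V. G. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Studies in Mathematics 18, 1994.

\end{thebibliography}

\end{document}
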